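\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks,pdfusetitle]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}

\title{A Lyapunov-type Berry--Esseen bound for Bernoulli random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X_i)$ be finitely many centered functions of independent random
variables, both indexed by $\Zd$, and let $2<p\le3$. Suppose that redrawing
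the variable at a site $a$ changes $X_i$ by at most $w_i\,\delta(|i-a|)$ in
$L^p$, where $\delta$ is nonincreasing. If $S=\sum_iX_i$ has variance
$\sigma^2>0$, we show that $S/\sigma$ is within Kolmogorov distance
\[
 C\Big(\sum_{j\in\Zd}(1+|j|)^{d(p-2)/2}\,\delta(|j|)\Big)^p\,
 \frac{\sum_iw_i^p}{\sigma^p}
\]
of the standard normal law. For $n$ terms of a stationary field with variance
of order $n$, this is the rate $n^{-(p-2)/2}$ of the independent case, in
every dimension and for index sets of any shape. For $p=3$ the summability
condition is also necessary. The proof transfers a charging argument of
Janisch from the neighborhoods of a dependency graph to nested cubes.
\end{abstract}

\section{Introduction}
A Bernoulli random field is a family $(X_i)_{i\in\Zd}$ of functions of
independent innovations $(\eps_a)_{a\in\Zd}$. Examples are functions of linear
fields, Volterra fields and finitary factors of product measures.
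Wu~\cite{Wu} proposed to measure dependence by the change in $X_i$ when one
innovation is redrawn. El Machkouri, Voln\'y and Wu~\cite{EVW} proved the
central limit theorem for stationary fields in which these changes are
summable. The next question is whether a finite third moment gives the
classical error $n^{-1/2}$ for a sum of $n$ terms, and how fast the dependence
must decay for this to happen. Giraudo~\cite{Giraudo} obtained rates by
approximating the field by one of finite range and applying a bound of Chen and
Shao~\cite{ChenShao}. The range has to grow with $n$, and under polynomial
decay this costs a power of $n$.

One example shows what decay to expect. Start with standard normal summands
$X_i=\eps_i$ and cut the lattice into cubes of volume $v$. Let $\zeta$ be the
normalized sum over a cube, and add $\lambda(\zeta^2-1)/v$ to each summand in
that cube, with $\lambda$ small. Redrawing one innovation changes the added
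term by about $\delta=\lambda v^{-3/2}$. The third cumulant of the sum grows by
about $6\lambda$ per site. Each scale can therefore contribute
$v^{3/2}\delta$ to the constant in front of $n^{-1/2}$. Adding over all scales
suggests the condition $\sum_j|j|^{d/2}\delta(|j|)<\infty$.

For sequences the question has been answered by Jirak. He proved the optimal
rate for stationary causal sequences under the condition
$\sum_jj^2\delta(j)<\infty$~\cite{Jirak16}, then found an almost sharp
condition~\cite{Jirak23}, and recently obtained a nonuniform bound under a
sharp one~\cite{Jirak26}. As far as I know, these results have no counterpart
for $d\ge2$. General bounds for functions of independent
variables~\cite{Chatterjee,LRP,ShaoZhang} can reach $n^{-1/2}$ in any
dimension, but they involve moments of order at least four.
Fischer~\cite{Fischer} applied Stein's method to sums with a hierarchy of
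dependence ranges, under strong tail assumptions and with logarithmic losses.
For dependence of finite range, Janisch~\cite{Janisch} has just proved the
optimal bound for every dependency graph.

This paper answers the question in all dimensions. Suppose that redrawing
$\eps_a$ changes $X_i$ by at most $w_i\delta(|i-a|)$ in $L^3$, with $\delta$
nonincreasing. If a finite sum $S=\sum_iX_i$ is centered and has variance
$\sigma^2>0$, then its Kolmogorov distance to a standard normal variable $Z$
satisfies
\[
 \dK(S/\sigma,Z)\le C\Big(\sum_{j\in\Zd}(1+|j|)^{d/2}\delta(|j|)\Big)^3
 \,\frac{\sum_iw_i^3}{\sigma^3}.
\]
When $\delta$ vanishes away from zero, this is the Berry--Esseen inequality for
independent summands that need not be identically distributed.
Theorem~\ref{thm:main} covers every moment order in $(2,3]$, and
Theorem~\ref{thm:lower} shows that the series cannot be allowed to diverge.
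Stationarity is not needed for the upper bound. For unweighted stationary sums
with $d=1$, the credit belongs to Jirak, and I do not obtain his nonuniform
estimate.

\paragraph{Idea of the proof.}
Stein's method~\cite{Stein72} bounds the error by terms in which a product of
two increments of $S$ multiplies the indicator that $S$ lies in a short
interval. The length of the interval is a third increment. Three moments leave
no room for H\"older's inequality, so the increments must be made independent
of the sum being tested. Redrawing the innovations in a cube would achieve this
if the increments depended on that cube alone. They do not. Moreover, the
redrawing moves $S$ by an amount that depends on a larger cube, so the same
problem appears again.

Janisch~\cite[Lemma~4]{Janisch} removed the corresponding obstacle for
dependency graphs in two steps. He first charges a neighborhood sum to its
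members of at least half the average size. He then absorbs into the left side
the terms for which deleting a neighborhood would move the sum too far.
Lemmas~\ref{lem:retain} and~\ref{lem:cube} take the same two steps, with nested
cubes in place of neighbors. A redrawn sum has the law of $S$, so his induction
becomes an inequality with the Kolmogorov distance on both sides. The further
ingredient is Lemma~\ref{lem:stein}, which telescopes conditional covariances
over triadic cubes. It preserves the cancellation inside each cube, and this is
what gives the sharp weight $|j|^{d/2}$.

\section{Main results}\label{sec:results}
Let $\eps=(\eps_a)_{a\in\Zd}$ be independent random elements, not necessarily
identically distributed. For a function $Y$ of $\eps$ and a set $A\subset\Zd$,
we obtain $Y^A$ by replacing $(\eps_a)_{a\in A}$ with an independent copy. We
write $Y^a$ for $Y^{\{a\}}$. For a site, $|a|$ is the maximum norm, and for a
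set, $|A|$ is the cardinality. Throughout, $Z$ is standard normal, $\Phi$ is its
distribution function, and $\dK(Y,Z)=\sup_z|\PP(Y\le z)-\Phi(z)|$. We fix
$d\ge1$ and $2<p\le3$. The letter $C$ denotes constants that depend only on $d$
and $p$.

\begin{theorem}[Lyapunov-type bound]\label{thm:main}
Let $V\subset\Zd$ be finite, and let $(X_i)_{i\in V}$ be centered functions of
$\eps$ in $L^p$. Suppose that numbers $w_i\ge0$ and a nonincreasing function
$\delta:[0,\infty)\to[0,\infty)$ satisfy
\begin{equation}\label{eq:dep}
 \|X_i-X_i^a\|_p\le w_i\,\delta(|i-a|)\qquad(i\in V,\ a\in\Zd)
\end{equation}
and
\begin{equation}\label{eq:Theta}
 \Theta=\sum_{j\in\Zd}(1+|j|)^{d(p-2)/2}\,\delta(|j|)<\infty .
\end{equation}
If $S=\sum_iX_i$ has variance $\sigma^2>0$, then
$\dK(S/\sigma,Z)\le C\,\Theta^p\sigma^{-p}\sum_iw_i^p$.
\end{theorem}

\begin{corollary}[Stationary fields]\label{cor:stat}
Let the innovations be i.i.d., and let $X_i=g((\eps_{i+j})_{j\in\Zd})$ be
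centered and in $L^p$. Suppose that
$\delta(r)=\sup_{|a|\ge r}\|X_0-X_0^a\|_p$ satisfies~\eqref{eq:Theta}. Let
$V_n$ be any sets of $n$ sites whose sums $S_n=\sum_{i\in V_n}X_i$ satisfy
$\liminf_n\Var S_n/n>0$. Then
\[
 \dK\big(S_n/\sqrt{\Var S_n},Z\big)=O\big(n^{-(p-2)/2}\big).
\]
\end{corollary}
\begin{proof}
By stationarity, \eqref{eq:dep} holds with $w_i=1$.
\end{proof}

For instance, take a centered Lipschitz function of a linear field whose
innovations have three moments. If the coefficients are $O(|j|^{-c})$ with
$c>3d/2$ and the variance has order $n$, the rate is $n^{-1/2}$. The next
theorem is the converse. Let $\Lambda_L=\{a:|a|\le(3^L-1)/2\}$.

\begin{theorem}[Necessity of the condition]\label{thm:lower}
Let $\delta$ be nonincreasing, with $\delta(0)>0$ and
$\sum_{j\in\Zd}\delta(|j|)<\infty$. There is a centered stationary Bernoulli
field that satisfies~\eqref{eq:dep} with $p=3$ and constant weights, and a
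constant $c>0$, with the following property. For every $L$, its sum $S$ over the
$n=3^{Ld}$ sites of $\Lambda_L$ has variance $\sigma^2\in[n,n/c]$, and
\begin{equation}\label{eq:lower}
 \dK(S/\sigma,Z)\ge\frac c{\sqrt n}\sum_{k=0}^L3^{3kd/2}
 \big(\delta(3^k)-\delta(3^{k+1})\big).
\end{equation}
In particular, $\sqrt n\,\dK(S/\sigma,Z)\to\infty$ if
$\sum_j(1+|j|)^{d/2}\delta(|j|)=\infty$.
\end{theorem}

For $p=3$, condition~\eqref{eq:Theta} thus characterizes the summable
nonincreasing envelopes that guarantee the rate $n^{-1/2}$. For $p<3$ we obtain
only that the exponent $d(p-2)/2$ cannot be lowered. Indeed, for
$\delta(r)=(1+r)^{-d-\tau}$ with $0<\tau<d(p-2)/2$, the right side
of~\eqref{eq:lower} has order $n^{-\tau/d}$.

We deduce Theorem~\ref{thm:main} from a bound for functions of $\eps$ that need
not be sums. Let $E_A$ denote integration over $(\eps_a)_{a\in A}$, and put
\[
 D_A=I-E_A,\qquad P_A=E_{\Zd\setminus A}.
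\]
The operators $E_A$ are commuting contractions of $L^p$, with
$E_AE_B=E_{A\cup B}$. A \emph{cube of side $\ell$} is a product of $d$ intervals
of $\ell$ integers. If $Q$ is such a cube, $Q^j$ denotes the concentric cube of
side $3^j\ell$. We measure how closely $Y$ is determined by the innovations near
$Q$ through
\begin{equation}\label{eq:norm}
 [Y]_Q=\sum_{j\ge1}3^{\eta j}\,\|Y-P_{Q^j}Y\|_p,\qquad
 \|Y\|_Q=\|Y\|_p+[Y]_Q,\qquad \eta=\frac{d(p-2)}4 .
\end{equation}

\begin{theorem}[General form of the bound]\label{thm:general}
Let $F\in L^p$ be a centered function of $\eps$ with variance $\sigma^2>0$. Let
$h:\Zd\to[0,\infty)$ and $\lambda_0,\lambda_1,\ldots\ge0$, and write
$h_Q=\min_{a\in Q}h(a)$. Suppose that
\begin{align}
 \|D_QF\|_Q&\le h_Q\,|Q|^{1/2}
   &&\text{for every cube }Q,\label{eq:H1}\\
 [D_QF]_Q&\le\lambda_k\,h_Q\,|Q|^{(3-p)/2}
   &&\text{for every cube $Q$ of side }3^k.\label{eq:H2}
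\end{align}
Then $\dK(F/\sigma,Z)\le C\beta$, where
$\beta=\big(1+\sum_k\lambda_k\big)\,\sigma^{-p}\sum_ah(a)^p$.
\end{theorem}

\section{An inequality for nested cubes}\label{sec:cubes}
We begin with a weighted form of the selection step
in~\cite[Lemma~4]{Janisch}.

\begin{lemma}\label{lem:retain}
Let $G:[0,\infty)\to[0,\infty)$ be nondecreasing. Let $\pi_j,b_j\ge0$ satisfy
$\sum_j\pi_j\le1$ and $R=\sum_j\pi_jb_j<\infty$. Then
\[
 R^2G(R)\le4\sum_j\pi_jb_j^2\,G(2b_j).
\]
\end{lemma}
\begin{proof}
Let $J=\{j:b_j\ge R/2\}$. The other indices contribute at most $R/2$ to $R$, so
$R\le2\sum_{j\in J}\pi_jb_j$. Multiply by $RG(R)$, and use
$RG(R)\le2b_jG(2b_j)$ for $j\in J$.
\end{proof}

In the rest of this section and in the next, $F$ is as in
Theorem~\ref{thm:general}. Fix $0<\alpha\le1$ and put
\[
 W=\frac F\sigma,\qquad\kappa=\dK(W,Z),\qquad
 t_Q=\frac{h_Q|Q|^{1/2}}\sigma .
\]
For $u\in\R$, consider the random nondecreasing function
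\begin{equation}\label{eq:G}
 G_u(r)=\min(1,r/\alpha)\,\ind\{|W-u|\le\alpha+r\},\qquad r\ge0.
\end{equation}

We keep an infinite supply of independent copies of $\eps$, and allow a random
variable to depend on finitely many of them. The operators $E_A$ and $P_A$ act
on $\eps$ alone. A variable $Y^A$ is always formed with a copy on which $Y$ does
not depend. We use three properties of~\eqref{eq:norm}.
\begin{itemize}
\item[(a)] The operators $E_A$ increase neither $[\,\cdot\,]_Q$ nor
$\|\cdot\|_Q$, because they commute with $P_{Q^j}$.
\item[(b)] If $Q\subset B$ are cubes, then $[Y]_B\le2[Y]_Q$. Indeed,
$Q^j\subset B^j$, and hence $I-P_{B^j}=(I-P_{B^j})(I-P_{Q^j})$.
\item[(c)] If $A\subset Q$, then $\|Y^A\|_Q=\|Y\|_Q$. Indeed, redrawing in $A$
preserves laws and commutes with $P_{Q^j}$.
\end{itemize}
Since $F-F^Q=D_QF-(D_QF)^Q$, property (c) and~\eqref{eq:H1} give
\begin{equation}\label{eq:move}
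 \|W-W^Q\|_Q\le2t_Q .
\end{equation}

\begin{lemma}[Cube inequality]\label{lem:cube}
For every cube $Q$, every $u\in\R$ and all $Y_1,Y_2$ with finite norms
$\|\cdot\|_Q$,
\[
 \E\big[\,|Y_1Y_2|\,G_u(|W-W^Q|)\big]
 \le C\,(1+\kappa/\alpha)\,\|Y_1\|_Q\,\|Y_2\|_Q\;t_Q^{\,p-2}.
\]
\end{lemma}
The variables $Y_1,Y_2$ may depend on the copy used in $W^Q$.

\begin{proof}
Call $\xi\ge0$ \emph{$Q$-local} if $\|\xi\|_p\le1$ and $\xi$ does not depend on
the innovations $\eps_a$ with $a\notin Q$. Let
\[
 \cK=\sup\ t^{2-p}\,\E\big[\xi^2G_u(t\xi)\big],
\]
where the supremum is over all $u$, all cubes $Q$, all $Q$-local $\xi$ and all
positive $t\ge t_Q$. Since $G_u(r)\le(r/\alpha)^{p-2}$, we have
$\cK\le\alpha^{2-p}<\infty$.

\emph{Charging to one scale.}
Put $C_1=8\cdot3^{d/2}$. We claim that, for positive $t\ge t_Q$,
\begin{equation}\label{eq:charge}
 \E\big[Y^2G_u(t|Y|)\big]\le C_1\cK\,t^{p-2}
 \qquad\text{whenever }\|Y\|_Q\le1.
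\end{equation}
Write $Y=\sum_{j\ge1}U_j$, where $U_1=P_{Q^1}Y$ and
$U_j=P_{Q^j}(Y-P_{Q^{j-1}}Y)$ for $j\ge2$. Omit the terms that vanish, and set
\[
 \xi_j=\frac{|U_j|}{\|U_j\|_p},\qquad
 \pi_j=3^{\eta(j-1)}\|U_j\|_p,\qquad b_j=3^{-\eta(j-1)}\xi_j .
\]
Then $\xi_j$ is $Q^j$-local and $\sum_j\pi_j\le\|Y\|_Q\le1$. Also
$|Y|\le\sum_j\pi_jb_j<\infty$ almost surely. Lemma~\ref{lem:retain}, applied to
$r\mapsto G_u(tr)$, gives
\[
 Y^2G_u(t|Y|)\le4\sum_j\pi_j\,3^{-2\eta(j-1)}\,\xi_j^2\,G_u(t_j\xi_j),
 \qquad t_j=2\cdot3^{jd/2}\,t .
\]
Here we enlarged $2tb_j$ to $t_j\xi_j$. Since $h_{Q^j}\le h_Q$, we have
$t_j\ge t_{Q^j}$. The definition of $\cK$ therefore bounds
$\E[\xi_j^2G_u(t_j\xi_j)]$ by
\[
 \cK\,t_j^{p-2}=2^{p-2}\,3^{2\eta j}\,\cK\,t^{p-2}.
\]
Summing over $j$ proves~\eqref{eq:charge}, because
$4\cdot2^{p-2}3^{2\eta}\le C_1$.

\emph{Absorbing the large displacements.}
Fix $u,Q,\xi,t$ as in the definition of $\cK$. Form $W^Q$ with a copy on which
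$\xi$ does not depend. Then $W^Q$ has the law of $W$ and is independent of
$\xi$. Put $Y=(W-W^Q)/(2t)$, so that $\|Y\|_Q\le1$ by~\eqref{eq:move}. Let
$C_2=\sqrt{2C_1}\ge1$.

\emph{If $|Y|>C_2\xi$,} then $\xi^2G_u(t\xi)\le C_2^{-2}Y^2G_u(t|Y|)$.
By~\eqref{eq:charge}, this event contributes at most $\frac12\cK t^{p-2}$ to
$\E[\xi^2G_u(t\xi)]$.

\emph{If $|Y|\le C_2\xi$,} write $r=t\xi$. Then $|W-W^Q|\le2C_2r$, and so
\[
 G_u(r)\le\min(1,r/\alpha)\,\ind\{|W^Q-u|\le\alpha+3C_2r\}.
\]
For each $x\ge0$ we have $\PP(|W^Q-u|\le x)\le\min(1,x)+2\kappa$. Given $\xi$,
the right side above therefore has expectation at most
\begin{align*}
 \min(1,r/\alpha)\big(\min(1,\alpha+3C_2r)+2\kappa\big)
 &\le\min(1,4C_2r)+\frac{2\kappa}\alpha\min(1,r)\\
 &\le4C_2(1+\kappa/\alpha)\,r^{p-2}.
\end{align*}
As $\E\xi^p\le1$, this event contributes at most
$4C_2(1+\kappa/\alpha)t^{p-2}$.

Together the two cases show that $\cK\le\cK/2+4C_2(1+\kappa/\alpha)$. Hence
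\begin{equation}\label{eq:K}
 \cK\le8C_2(1+\kappa/\alpha).
\end{equation}

\emph{Three variables.}
If $t_Q=0$, then $W=W^Q$ and there is nothing to prove. Otherwise put $t=2t_Q$
and $Y_3=(W-W^Q)/t$. By homogeneity we may assume
$\|Y_1\|_Q=\|Y_2\|_Q=1$. Comparing with the largest of $|Y_1|,|Y_2|,|Y_3|$ gives
\[
 |Y_1Y_2|\,G_u(t|Y_3|)\le\sum_{m=1}^3Y_m^2\,G_u(t|Y_m|).
\]
Now apply~\eqref{eq:charge} and~\eqref{eq:K} to each term.
\end{proof}

\section{From Stein's identity to the cube inequality}\label{sec:stein}
The following smoothing step is taken from~\cite[Lemmas~5 and~6]{Janisch}. We
recall its short proof.

\begin{lemma}[Smoothing]\label{lem:smooth}
There is a family of bounded $C^1$ functions $f$ with bounded derivatives such
that
\begin{equation}\label{eq:smooth}
 \kappa\le\alpha+\sup_f\big|\E[f'(W)-Wf(W)]\big|.
\end{equation}
For each $f$ in the family there is a measure $\mu$ of mass at most $2$ such
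that, for all $y\in\R$ and $r\ge|y-W|$,
\begin{equation}\label{eq:osc}
 |f'(y)-f'(W)|\le\Omega(r):=\int_\R G_u(r)\,\mu(du).
\end{equation}
\end{lemma}
\begin{proof}
Let $f_z$ be the bounded continuous solution of
$f_z'(x)-xf_z(x)=\ind\{x\le z\}-\Phi(z)$. It satisfies $0<f_z\le1$, and
$xf_z(x)$ increases from $\Phi(z)-1$ to $\Phi(z)$; see~\cite[Lemma~2.3]{CGS}
and~\cite[Lemma~5]{Janisch}. Thus $f_z'(x)=c+\nu((-\infty,x])$ for $x\ne z$,
where $c$ is a constant and $\nu$ has total variation at most $2$.

Put $f(x)=\alpha^{-1}\int_0^\alpha f_z(x+s)\,ds$. Then
$f'(x)=c+\int\chi(x-u)\,\nu(du)$, where $\chi$ equals $0$ on
$(-\infty,-\alpha]$, equals $1$ on $[0,\infty)$, and is linear in between. This
gives~\eqref{eq:osc} with $\mu=|\nu|$. Moreover,
\[
 f'(x)-xf(x)=\frac1\alpha\int_0^\alpha
 \big(\ind\{x+s\le z\}-\Phi(z)+sf_z(x+s)\big)\,ds .
\]
The last term contributes at most $\alpha/2$. At $x=W$, the first has an
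expectation between $\PP(W\le z-\alpha)$ and $\PP(W\le z)$. Since
$\Phi(z)-\Phi(z-\alpha)\le\alpha/2$, we obtain~\eqref{eq:smooth} by letting $z$
vary.
\end{proof}

Integrating against $\mu$ shows that Lemma~\ref{lem:cube} also holds with
$\Omega$ in place of $G_u$.

\begin{lemma}\label{lem:stein}
Suppose that $F$ depends only on the innovations in $\Lambda=\Lambda_L$ for some
$L$. Then every $f$ in Lemma~\ref{lem:smooth} satisfies
\[
 \big|\E[f'(W)-Wf(W)]\big|\le C(1+\kappa/\alpha)\,\beta .
\]
\end{lemma}
\begin{proof}
\emph{Martingale differences on cubes.}
Divide $\Lambda$ into $3^d$ equal cubes, and repeat until single sites are
reached. Call all the resulting cubes, including $\Lambda$, \emph{triadic}.
Write $\widehat Q$ for the parent of a triadic cube $Q\ne\Lambda$. Order
$\Lambda$ so that every triadic cube is an interval, and let $Q_+$ be the set of
sites that come after $Q$. Define
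\[
 N_Q=E_{Q_+}D_QF=E_{Q_+}F-E_{Q_+\cup Q}F,\qquad N_a=N_{\{a\}}.
\]
Then $N_\Lambda=F$ and $E_QN_Q=0$. If $Q$ is not a single site, $N_Q$ is the sum
of the corresponding variables for its children. By (a),
\begin{equation}\label{eq:N}
 \|N_Q\|_Q\le\|D_QF\|_Q,\qquad[N_Q]_Q\le[D_QF]_Q .
\end{equation}
Consider the conditional covariances
\[
 c_Q=E_{Q^1}[N_Q\,F]=E_{Q^1}[N_Q\,D_QF].
\]
The two expressions agree because $E_QN_Q=0$. The first shows that
$c_\Lambda=\sigma^2$, and that $c_{\widehat Q}$ is the sum of
$E_{\widehat Q^1}c_Q$ over the children $Q$ of $\widehat Q$. Telescoping from
the single sites up to $\Lambda$ therefore gives
\begin{equation}\label{eq:telescope}
 \sum_{a\in\Lambda}N_aD_aF-\sigma^2
 =\sum_{a\in\Lambda}D_{\{a\}^1}(N_aD_aF)+\sum_{Q\ne\Lambda}D_{\widehat Q^1}c_Q .
\end{equation}

\emph{Expansion over scales.}
We start from a resampling identity of the kind used
in~\cite{Chatterjee,ShaoZhang}. Since $W^a$ does not depend on $\eps_a$, we have
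$\E[N_af(W^a)]=0$. Let $\bar f_a=\int_0^1f'(W+s(W^a-W))\,ds$. Then
\[
 \sigma^2\,\E[Wf(W)]=\sigma\sum_a\E\big[N_a(f(W)-f(W^a))\big]
 =\sum_a\E\big[N_a(F-F^a)\bar f_a\big].
\]
Averaging $F-F^a$ over the independent copy gives $D_aF$. Together
with~\eqref{eq:telescope}, this yields the identity
\begin{align}
 \sigma^2\,\E[Wf(W)-f'(W)]={}&\sum_a\E\big[N_a(F-F^a)(\bar f_a-f'(W))\big]\notag\\
 &+\sum_a\E\big[D_{\{a\}^1}(N_aD_aF)\,f'(W)\big]
  +\sum_{Q\ne\Lambda}\E\big[(D_{\widehat Q^1}c_Q)\,f'(W)\big].\label{eq:three}
\end{align}
For any integrable function $Y$ of $\eps$ and any set $B$, Fubini's theorem
gives
\begin{equation}\label{eq:adjoint}
 \E\big[(D_BY)f'(W)\big]=\E\big[Y\,(f'(W)-f'(W^B))\big].
\end{equation}

\emph{Single sites.}
By~\eqref{eq:osc}, $|\bar f_a-f'(W)|\le\Omega(|W-W^a|)$. Also
$\|N_a\|_{\{a\}}\le h(a)$ and $\|F-F^a\|_{\{a\}}\le2h(a)$.
Lemma~\ref{lem:cube} thus bounds the absolute value of each term of the first
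sum in~\eqref{eq:three} by
\begin{equation}\label{eq:site}
 C(1+\kappa/\alpha)\,\sigma^{2-p}\,h(a)^p .
\end{equation}
For the second sum, apply~\eqref{eq:adjoint}, \eqref{eq:osc} and
Lemma~\ref{lem:cube} with the cube $B=\{a\}^1$. By (b), both $\|N_a\|_B$ and
$\|D_aF\|_B$ are at most $2h(a)$, and $t_B\le3^{d/2}h(a)/\sigma$. We again
obtain~\eqref{eq:site}.

\emph{Conditional covariances.}
Let $Q\ne\Lambda$ have side $3^k$. Put $B=\widehat Q^1$, $N=N_Q$ and $H=D_QF$,
and let $\bar N=P_{Q^1}N$ and $\bar H=P_{Q^1}H$. The product $\bar N\bar H$
depends only on the innovations in $Q^1$. Hence $E_{Q^1}[\bar N\bar H]$ is a
constant, which $D_B$ annihilates. It follows that
\[
 D_Bc_Q=D_BE_{Q^1}Y,\qquad Y=(N-\bar N)H+\bar N(H-\bar H).
\]
We have $E_{Q^1}Y=\E[Y^{Q^1}\mid\eps]$. Using different copies for the two
redrawings, we deduce from~\eqref{eq:adjoint} that
\begin{equation}\label{eq:cov}
 \big|\E[(D_Bc_Q)f'(W)]\big|\le\E\big[\,|Y^{Q^1}|\,\Omega(|W-W^B|)\big].
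\end{equation}
The variable $Y^{Q^1}$ is a sum of two products. Since $Q^1\subset B$, property
(c) shows that their factors have the same norms $\|\cdot\|_B$ as the factors in
$Y$. Note that $[\bar N]_B=[\bar H]_B=0$. By (b), \eqref{eq:N}, \eqref{eq:H1}
and~\eqref{eq:H2},
\begin{align*}
 \max\big(\|N-\bar N\|_B,\|H-\bar H\|_B\big)&\le3[H]_Q\le3\lambda_kh_Q|Q|^{(3-p)/2},\\
 \max\big(\|H\|_B,\|\bar N\|_B\big)&\le2\|H\|_Q\le2h_Q|Q|^{1/2}.
\end{align*}
Finally, $|B|=9^d|Q|$ gives $t_B\le3^dh_Q|Q|^{1/2}/\sigma$.
Lemma~\ref{lem:cube} now bounds~\eqref{eq:cov} by
\[
 C(1+\kappa/\alpha)\,\sigma^{2-p}\lambda_k\,|Q|\,h_Q^p
 \le C(1+\kappa/\alpha)\,\sigma^{2-p}\lambda_k\sum_{a\in Q}h(a)^p .
\]
The triadic cubes of side $3^k$ are disjoint. Sum over them and over $k$, add
the terms~\eqref{eq:site}, and divide~\eqref{eq:three} by $\sigma^2$.
\end{proof}

\section{Moment estimates and the final bound}\label{sec:moments}
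We first complete the general estimate, and then check its hypotheses for sums.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $\beta<\infty$. By (a), the variables $P_{\Lambda_L}F$
satisfy~\eqref{eq:H1} and~\eqref{eq:H2} with the same $h$ and $\lambda_k$. They
converge to $F$ in $L^p$, and the distance to $Z$ is lower semicontinuous under
convergence in law. It is therefore enough to treat $F$ as in
Lemma~\ref{lem:stein}. That lemma and~\eqref{eq:smooth} give a constant $C_0$,
depending only on $d$ and $p$, with
\[
 \kappa\le\alpha+C_0(1+\kappa/\alpha)\beta\qquad(0<\alpha\le1).
\]
We have $\beta>0$ because $F\ne0$. If $2C_0\beta>1$, the claim follows from
$\kappa\le1$. Otherwise the choice $\alpha=2C_0\beta$ gives
$\kappa\le3C_0\beta+\kappa/2$, and so $\kappa\le6C_0\beta$.
\end{proof}

Now take the setting of Theorem~\ref{thm:main}, with $w_i=0$ for $i\notin V$.
Replacing $\delta$ by $\delta/\Theta$ and $w_i$ by $\Theta w_i$, we may assume
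$\Theta=1$. Jensen's inequality gives $\|D_aX_i\|_p\le w_i\delta(|i-a|)$.

We use two standard results. First, martingale differences satisfy
$\|\sum_m\Delta_m\|_p^2\le(p-1)\sum_m\|\Delta_m\|_p^2$; see~\cite{Rio}.
Integrating out the sites of a set $A$ one at a time, and passing to the limit
if $A$ is infinite, we obtain
\begin{equation}\label{eq:rio}
 \|D_AY\|_p^2\le2\sum_{a\in A}\|D_aY\|_p^2 .
\end{equation}
Second, the Hardy--Littlewood maximal operator
\[
 \cM\phi(a)=\sup_{Q\ni a}\frac1{|Q|}\sum_{i\in Q}|\phi(i)|,
\]
where $Q$ runs over cubes, is bounded on $\ell^q(\Zd)$ for every
$q>1$; see~\cite[Chapter~I]{SteinEM}.

\begin{lemma}\label{lem:mom}
There are numbers $\lambda(\ell)$ with
$\sup_{\ell\ge1}\lambda(\ell)+\sum_{k\ge0}\lambda(3^k)\le C$ such that, for every
cube $Q$ of side $\ell$ and every $a\in Q$,
\[
 [D_QS]_Q\le C\,\lambda(\ell)\,|Q|^{(3-p)/2}\,\cM w(a).
\]
\end{lemma}
\begin{proof}
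\emph{A regular envelope.}
Choose $\vartheta\in(0,1)$ and $\gamma\in(1,p/2)$ with
\begin{equation}\label{eq:exponents}
 \vartheta\gamma>1,\qquad(1-\vartheta)\big(\gamma-\tfrac12\big)>\frac{p-2}4 .
\end{equation}
This is possible. At $\vartheta=2/p$ and $\gamma=p/2$ the first relation is an
equality, and the second reduces to $(p-1)/p>1/2$. It suffices to increase
$\vartheta$ slightly and then to decrease $\gamma$ slightly. Define
$\lambda(\ell)$ as the least number such that
\begin{equation}\label{eq:envelope}
 \delta(r)\le\lambda(\ell)\,\ell^{-dp/2}(r/\ell)^{-d\gamma}
 \qquad\text{for all }r\ge\ell/2 .
\end{equation}
Put $e_m=3^{mdp/2}\delta(3^m/2)$. Then $e_0\le\delta(0)\le1$. For $m\ge1$,
monotonicity of $\delta$ shows that $e_m$ is at most $C$ times the part
of~\eqref{eq:Theta} indexed by $\Lambda_m\setminus\Lambda_{m-1}$. Thus
$\sum_me_m\le C$. If $3^k\le\ell<3^{k+1}$, splitting the range $r\ge\ell/2$ at
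the points $3^m/2$ gives
\[
 \lambda(\ell)\le C\sum_{m\ge k}3^{-(m-k)d(p/2-\gamma)}e_m .
\]
This proves the stated bounds on $\lambda$.

\emph{One summand.}
Fix $Q$ and $i$, and let $m\ge0$ be the least integer with $i\in Q^m$. For
$j\ge1$ put
\[
 T_j=\|D_{\Zd\setminus Q^j}D_QX_i\|_p,\qquad
 \rho=\lambda(\ell)\,|Q|^{(1-p)/2}.
\]
The two difference operators commute, and each has norm at most $2$. The sets
$Q$ and $\Zd\setminus Q^j$ are more than $3^{j-1}\ell$ apart, so $i$ is at
distance at least $3^{j-1}\ell/2$ from one of them. Applying~\eqref{eq:rio} to
that set and using~\eqref{eq:envelope}, we find
\begin{equation}\label{eq:T1}
 T_j\le Cw_i\Big(\sum_{|b|\ge3^{j-1}\ell/2}\delta(|b|)^2\Big)^{1/2}
 \le Cw_i\,\rho\,3^{-jd(\gamma-1/2)} .
\end{equation}
If $m\ge2$, then $i$ is at distance more than $3^{m-2}\ell$ from $Q$.
Applying~\eqref{eq:rio} to $Q$ gives
$T_j\le Cw_i|Q|^{1/2}\delta(3^{m-2}\ell)$, and hence
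\begin{equation}\label{eq:T2}
 T_j\le Cw_i\,\rho\,3^{-md\gamma}.
\end{equation}
For $m\le1$, the bound~\eqref{eq:T2} follows from~\eqref{eq:T1}. Take the
geometric mean of~\eqref{eq:T1} and~\eqref{eq:T2} with weights $1-\vartheta$ and
$\vartheta$. The second inequality in~\eqref{eq:exponents} then gives
\[
 [D_QX_i]_Q=\sum_{j\ge1}3^{\eta j}T_j\le Cw_i\,\rho\,3^{-md\vartheta\gamma}.
\]

\emph{Summing over the field.}
For $a\in Q$ we have $\sum_{i\in Q^m}w_i\le3^{md}|Q|\,\cM w(a)$. Since
$\vartheta\gamma>1$, summing over $i$ and $m$ gives
$[D_QS]_Q\le C\rho\,|Q|\,\cM w(a)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $g(a)=\sum_iw_i\delta(|i-a|)$, so that $\|D_aS\|_p\le g(a)$.
By~\eqref{eq:rio},
\[
 \|D_QS\|_p\le\sqrt2\,|Q|^{1/2}\big(\cM(g^2)(a)\big)^{1/2}\qquad(a\in Q).
\]
Define $h=C_3\big((\cM(g^2))^{1/2}+\cM w\big)$. Since $(3-p)/2\le1/2$,
Lemma~\ref{lem:mom} shows that $F=S$ satisfies~\eqref{eq:H1} if
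$C_3=C_3(d,p)$ is large enough. It also gives~\eqref{eq:H2} with
$\sum_k\lambda_k\le C$. Young's inequality gives
$\sum_ag(a)^p\le\sum_iw_i^p$, because $\sum_j\delta(|j|)\le1$. The maximal
inequality on $\ell^{p/2}$ and on $\ell^p$ now yields
$\sum_ah(a)^p\le C\sum_iw_i^p$. Theorem~\ref{thm:general} completes the proof.
\end{proof}

\section{The lower bound}\label{sec:lower}
We superpose stationary versions of the example in the introduction, one at
each scale.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{The field.}
Let the innovations be standard normal. Put $v_k=3^{kd}$, and let
$\phi_{ik}=v_k^{-1/2}\ind_{i+\Lambda_k}$, a unit vector in $\ell^2(\Zd)$. Define
\[
 a_k=v_k^{1/2}\big(\delta(3^k)-\delta(3^{k+1})\big),\qquad
 X_i=\eps_i+\sum_{k\ge0}a_k\big(\langle\phi_{ik},\eps\rangle^2-1\big).
\]
Summability and monotonicity of $\delta$ give $\delta(3^k)=O(v_k^{-1})$, so
$\sum_ka_k<\infty$ and the series converges in $L^3$. Redrawing $\eps_b$ changes
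$\langle\phi_{ik},\eps\rangle^2$ by $O(v_k^{-1/2})$ in $L^3$ if
$b\in i+\Lambda_k$, and does not change it otherwise. In the first case
$|i-b|\le3^k$. The sum over $k$ therefore telescopes to $O(\delta(|i-b|))$. As
$\delta(0)>0$, condition~\eqref{eq:dep} holds with $p=3$ and constant weights.

Let $y=\ind_{\Lambda_L}$, and consider the positive trace-class operator
\[
 T=\sum_{k\ge0}a_k\sum_{i\in\Lambda_L}\phi_{ik}\otimes\phi_{ik}.
\]
Then $S$ is the sum of $\langle y,\eps\rangle$ and the centered quadratic form
of $T$. These are orthogonal, so $\sigma^2\ge n$. On the other hand,
\eqref{eq:rio} and Young's inequality give $\sigma^2=O(n)$. For $k\le L$ and
$i\in\Lambda_L$, at least $2^{-d}v_k$ sites of $i+\Lambda_k$ lie in $\Lambda_L$.
Hence
\begin{equation}\label{eq:Tyy}
 \langle Ty,y\rangle\ge4^{-d}\,n\sum_{k=0}^La_kv_k .
\end{equation}

\emph{The characteristic function.}
Diagonalizing $T$, we can write
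$S/\sigma=\sum_r\big(y_rZ_r+\mu_r(Z_r^2-1)\big)$ with independent standard
normal variables $Z_r$. Here $\mu_r\ge0$, $\sum_r(y_r^2+2\mu_r^2)=1$, and
$\sum_ry_r^2\mu_r=\langle Ty,y\rangle/\sigma^3$. A Gaussian integral gives
\[
 \E e^{\mathrm itS/\sigma}=\prod_r\frac{e^{-\mathrm it\mu_r}}{\sqrt{1-2\mathrm it\mu_r}}
 \exp\Big(-\frac{t^2y_r^2}{2(1-2\mathrm it\mu_r)}\Big).
\]
The modulus of this product is at least $e^{-t^2/2}$. Its argument is
$-\theta(t)$, where
\[
 \theta(t)=\sum_r\Big(t\mu_r-\frac12\arctan(2t\mu_r)
 +\frac{t^3y_r^2\mu_r}{1+4t^2\mu_r^2}\Big).
\]
Let $0<t\le1$. Using $\mu_r^2\le1/2$ and $0\le x-\arctan x\le x^3/3$ for
$x\ge0$, we obtain
\[
 \frac{t^3}3\,\frac{\langle Ty,y\rangle}{\sigma^3}\le\theta(t)\le1 .
\]
Consequently
$-\E\sin(tS/\sigma)\ge e^{-1/2}\,t^3\langle Ty,y\rangle/(6\sigma^3)$.

\emph{Passing to the Kolmogorov distance.}
Fix a smooth nonzero function $\omega\ge0$ with compact support in $(0,1)$, and
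put $\psi(x)=\int\sin(tx)\,\omega(t)\,dt$. This is an odd Schwartz function.
Thus $\E\psi(Z)=0$, and integration by parts gives
$|\E\psi(S/\sigma)|\le\|\psi'\|_{L^1}\,\dK(S/\sigma,Z)$. It follows that
$\dK(S/\sigma,Z)$ is at least an absolute constant times
$\langle Ty,y\rangle/\sigma^3$. Together with~\eqref{eq:Tyy} and
$\sigma^2=O(n)$, this proves~\eqref{eq:lower}.

Finally, suppose that $\sum_j(1+|j|)^{d/2}\delta(|j|)=\infty$. Then
$\sum_kv_k^{3/2}\delta(3^k)=\infty$ by monotonicity. Write $\delta(3^k)$ as
$\sum_{m\ge k}(\delta(3^m)-\delta(3^{m+1}))$, and use
$\sum_{k\le m}v_k^{3/2}\le2v_m^{3/2}$. This shows that the sum
in~\eqref{eq:lower} tends to infinity with $L$.
\end{proof}

\section*{Use of AI}
This paper was written by Claude, an AI model made by Anthropic. The proofs have
not been refereed or checked in a proof assistant.

\end{document}
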